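\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\wh}{\widehat}

\title{\bf\Large H\"ormander's condition and the $T1$ theorem\\ on products of non-homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14.5cm}
{\small{\bf Abstract:} Han, Li and Lin obtained $L^p$ estimates and a $T1$ theorem for product singular integrals on Carnot--Carath\'eodory spaces. Their kernels are H\"older continuous and their measures are doubling. We show that the $L^p$ theory needs neither assumption. On a product of two upper doubling spaces, an $L^2$ bounded singular integral whose kernels satisfy H\"ormander's integral condition, with no rate of decay, is bounded on $L^p$ for $1<p\le2$. For any number of factors we prove the same for Euclidean convolution operators, and for Dini kernels on upper doubling spaces. We also obtain a non-homogeneous $T1$ theorem on $L^p$, $1<p<\infty$, for any number of factors.}
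\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

H\"ormander \cite{Ho} isolated the property of a kernel on which the theory of Calder\'on and Zygmund rests. If $T$ is bounded on $L^2(\R^d)$ and
\begin{equation}\label{hor}
\sup_{y,y'}\int_{|x-y|>2|y-y'|}|K(x,y)-K(x,y')|\,dx<\infty,
\end{equation}
then $T$ is bounded on $L^p$ for $1<p\le2$. For H\"older kernels, the $T1$ theorem of David and Journ\'e \cite{DJ} decides whether the $L^2$ bound holds. Nazarov, Treil and Volberg \cite{NTV1,NTV2} and Tolsa \cite{To} later developed the one-parameter theory for measures that are not doubling.

The product theory began with the convolution operators of R.~Fefferman and Stein \cite{FS}. Journ\'e \cite{J} treated general operators by viewing the kernel in one variable as a function $K_i(x,y)$ whose values are Calder\'on--Zygmund operators in the other. In integral form, the hypothesis under which $L^2$ boundedness implies $L^p$ boundedness is
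\begin{equation}\label{decay}
\int_{|x-y|>\gamma|y-y'|}\|K_i(x,y)-K_i(x,y')\|_{CZ}\,dx\le C\gamma^{-\delta},\qquad \gamma\ge2,\quad i=1,2,
\end{equation}
for some $\delta>0$, the same decay being built into $\|\cdot\|_{CZ}$; see R.~Fefferman \cite{F}. The exact counterpart of \eqref{hor} is the excluded case $\delta=0$.

Motivated by the Kohn Laplacian, Nagel and Stein \cite{NS} studied smooth product kernels on Carnot--Carath\'eodory spaces. Han, Li and Lin \cite{HLL} proved the $L^p$ estimates and the $T1$ theorem for Journ\'e's class on these spaces. Later work treats general spaces of homogeneous type (see \cite{HYZ}), dyadic representations in any number of parameters \cite{O}, and Euclidean kernels with logarithmically strengthened Dini conditions \cite{AMV}. All of these results use doubling and a quantitative modulus of continuity. Without doubling, the closest result is the $T1$ theorem of Hyt\"onen and Martikainen \cite{HM}, which concerns $L^2$, H\"older kernels and two Euclidean factors.

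Our main result, Theorem A, is that $\delta=0$ suffices, even for non-doubling measures. To our knowledge this is new already for convolution with a distribution $k$ on $\R\times\R$, where it reads as follows. For a kernel $u$ on $\R$ put
$$\|u\|_{\HH}=\|\wh u\|_\infty+\sup_h\int_{|x|>2|h|}|u(x-h)-u(x)|\,dx .$$
If $\wh k$ is bounded and
$$\sup_h\int_{|x|>2|h|}\Big(\|k(x-h,\cdot)-k(x,\cdot)\|_{\HH}+\|k(\cdot,x-h)-k(\cdot,x)\|_{\HH}\Big)dx<\infty,$$
then $f\mapsto k*f$ is bounded on $L^p(\R^2)$ for $1<p<\infty$. Theorem B allows any number of factors. It covers convolution operators under H\"ormander's condition, and Dini kernels on non-homogeneous spaces. Theorem C is the non-homogeneous $T1$ theorem for any number of factors and all $1<p<\infty$. One case is not settled here: non-convolution kernels with no modulus of continuity on three or more factors.

Let us explain why decay was needed. An atom of Chang and Fefferman \cite{CF} is a sum of pieces attached to the rectangles inside an open set. The usual proof estimates the pieces separately and adds the results by Journ\'e's covering lemma. That lemma loses a factor which grows with the depth of the rectangle in the open set, and $\gamma^{-\delta}$ pays for this loss.

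We proceed differently. Fix a point $y$ of one factor and let a cube shrink to it. The part of the atom that matters on the $r$th annulus about $y$ is a vector-valued martingale $F^r$. Its size is controlled by the portion of the open set that the shrinking cube has entered since time $r$. Lemma \ref{mart} converts this information into a decomposition
$$F^r_\infty=\sum_{t\ge r}G^{r,t},\qquad E_tG^{r,t}=0,$$
with a bound for $\sum_t\int\sup_r\|G^{r,t}\|$. For each $t$, H\"ormander's condition is then applied once, to all the annuli together, and nothing is lost. The region which is far from a rectangle in both variables requires in addition a stopping time argument on slices.

To dispense with doubling we use a variant of the David--Mattila cubes \cite{DM}. Following Conde-Alonso and Parcet \cite{CP}, we form a filtration from the doubling cubes only. This filtration is not regular, so atoms alone do not control $L^p$. We account for its large jumps by Burkholder's inequality and by an induction over Hilbert space valued operators.

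Section 2 contains the geometry and the definitions. Theorems A, B and C are stated and proved in Sections 3, 4 and 5, respectively.

\section{Notation and preliminaries}

\subsection{Basic geometry of non-homogeneous spaces}

We use the framework of \cite{Hy}. A \emph{space} is a metric space $(X,d)$ in which every ball is covered by a bounded number of balls of half the radius, together with a Borel measure $\mu$ such that
$$0<\mu(B(x,r))\le\lambda(x,r).$$
Here $\lambda$ is nondecreasing in $r$, $\lambda(x,2r)\le C\lambda(x,r)$, and $\lambda(x,r)\le C\lambda(y,r)$ when $d(x,y)\le r$. Doubling measures are included, with $\lambda(x,r)=\mu(B(x,r))$. So are all measures on $\R^d$ with $\mu(B(x,r))\le Cr^m$, restricted to their supports. We write $|E|=\mu(E)$ and $dx=d\mu(x)$. Implicit constants depend only on the constants of the spaces, the number of factors, and the exponents and moduli involved.

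The next lemma is modelled on \cite{DM}.

\begin{lemma}\label{cubes}
There is a constant $A\ge10^6$ with the following property. Given a ball $B_0$, after deleting a null set one can find a set $X^0\supset B_0$, numbers $\ell_k=\ell_0A^{-k}$, nested finite partitions $\PP_k$ $(k\ge0)$ of $X^0$ into cells, with $\PP_0=\{X^0\}$, and a family $\DD$ of cells containing $X^0$, such that:
\begin{itemize}
\item[\rm(i)] Each $Q\in\PP_k$ satisfies $B(z,\rho)\subset Q\subset B(z,11\rho)$ for some $z$ and some $\rho\in\{\ell_k,100\ell_k\}$. We put $Q^*=B(z,100\rho)$ and call $k(Q)=k$ the level of $Q$.
\item[\rm(ii)] Each point of $X^0$ lies in infinitely many members of $\DD$, and $|Q^*|\lesssim|Q|$ for $Q\in\DD$.
\item[\rm(iii)] Put $\theta_k(y)=|B(y,\ell_k)|/\lambda(y,\ell_k)$. If $Q\in\DD$ has level $v$ and its nearest proper ancestor in $\DD$ has level $u$, then $\theta_k(y)\lesssim2^{u-k}$ for $y\in Q$ and $u\le k\le v$.
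\item[\rm(iv)] $|\{y\in Q:d(y,X\setminus Q)<\ell_j\}|\lesssim2^{k(Q)-j}|Q|$ for $Q\in\DD$ and $j>k(Q)$.
\end{itemize}
If $\mu$ is doubling, all cells belong to $\DD$ and have $\rho=100\ell_k$.
\end{lemma}

\begin{proof}
Let $\ell_k=A^{-k}$, $k\in\mathbb Z$. We choose $A$ large first and $\beta$ large afterwards. Call $x$ \emph{$k$-good} if $|B(x,10^4\ell_k)|\le\beta|B(x,100\ell_k)|$. Put $\rho_x=100\ell_k$ for such $x$, and $\rho_x=\ell_k$ otherwise. Choose a maximal set $Z_k$ whose distinct points satisfy $d(z,z')\ge4\rho_z+4\rho_{z'}$, selecting first among the good points. The balls $B(z,8\rho_z)$ cover $X$. The balls $B(z,11\rho_z)$ have overlap bounded independently of $A$ and $\beta$.

By pigeonholing, there are $a_z\in(2\rho_z,3\rho_z)$ and $b_z\in(9\rho_z,10\rho_z)$ such that the two shells
$$\{x:|d(x,z)-c|\le10^4\ell_{k+1}\},\qquad c=a_z,\ b_z,$$
have measure at most $CA^{-1}|B(z,11\rho_z)|$. Enumerate $Z_k$. Let $\pi_kx=z$ if $x\in B(z,a_z)$. If there is no such $z$, let $\pi_kx$ be the first $z$ with $x\in B(z,b_z)$. The map $\pi_{k,j}=\pi_k\circ\dots\circ\pi_j$ moves points by less than $2000\ell_k$.

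Fix $z\in Z_k$. For $j\ge k$ let $N_j$ be the set of $x$ for which $B(x,10^4\ell_{j+1})$ meets both $\pi_{k,j}^{-1}(z)$ and its complement. Then $N_k\subset B(z,11\rho_z)$. If $j>k$ and $x\in N_j$, then $\pi_j$ is not constant on $B(x,10^4\ell_{j+1})$, so $x$ lies in a shell of some $w\in Z_j$. Moreover $B(x,1001\ell_j)$ meets both $\pi_{k,j-1}^{-1}(z)$ and its complement, so $B(w,11\rho_w)\subset N_{j-1}$. Hence, for large $A$,
$$|N_j|\le CA^{-1}|N_{j-1}|\le\tfrac12|N_{j-1}|.$$
If $x\notin N_j$, the truth of $\pi_{k,m}x'=z$ is the same for all $m\ge j$ and all $x'\in B(x,\ell_{j+1})$. Thus $\pi_{k,m}x$ is eventually constant in $m$ for almost every $x$. The cells $\{x:\lim_m\pi_{k,m}x=z\}$ are nested and satisfy (i). Let $\DD$ consist of the cells with good centres. Then $|Q^*|\le\beta|Q|$ for $Q\in\DD$, and (iv) follows.

If $y$ lies in a cell of level $k$ whose centre $z$ is not good, then
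\begin{equation}\label{bad}
|B(y,\ell_k)|\le|B(z,100\ell_k)|\le\beta^{-1}|B(y,\ell_{k-1})|.
\end{equation}
For large $\beta$ this gives $\theta_k(y)\le\frac12\theta_{k-1}(y)$. Since always $\theta_k\le1$ and $\theta_k\lesssim\theta_{k-1}$, we get (iii). A fixed cell of level $u$ contains at most $C_A^{k-u}$ cells of level $k$. By \eqref{bad}, those lying in no member of $\DD$ of level $u+1,\dots,k$ have measure $O(\beta^{u-k})$ each. Taking $\beta>C_A$ proves (ii) off a null set.

Finally, the centre $x_0$ of $B_0$ is $k$-good for arbitrarily negative $k$, since otherwise $\theta_k(x_0)$ would be unbounded. Take such a $k$ with $\ell_k$ larger than the radius of $B_0$, and put $x_0$ in $Z_k$. Let $X^0$ be its cell and renumber the levels. If $\mu$ is doubling and $\beta$ is large, every point is good.
\end{proof}

We call $X^0$ the \emph{root} and the members of $\DD$ \emph{cubes}. Cells carry their level as a label, and inclusion between cells means descent. Parents, children and ancestors of cubes are taken in $\DD$. A cube may have countably many children. Our estimates will not depend on the root. From now on, therefore, functions are supported in the root, and integrals and complements are taken within it.

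By (i), $Q^*$ increases with $Q$, and
\begin{equation}\label{sep}
d(x,y)>2d(y,y'),\qquad d(x,y)\ge\ell_{k(Q)}\qquad(y,y'\in Q,\ x\notin Q^*).
\end{equation}
Let $P_r(y)$ be the cell of level $r$ containing $y$, and put $\Gamma_r(y)=P_{r-1}(y)^*\setminus P_r(y)^*$. For $1\le r\le k(Q)$ these annuli do not depend on $y\in Q$, and they partition the complement of $Q^*$.

\subsection{Littlewood--Paley theory, atoms and $BMO$}

Functions take values in a separable Hilbert space $H$. For a cube $Q$ let $\langle f\rangle_Q$ be the average of $f$, and put
$$\Delta_Qf=\sum_{Q'\text{ child of }Q}\big(\langle f\rangle_{Q'}-\langle f\rangle_Q\big)1_{Q'}.$$
For $t\ge0$, the maximal cubes of level at least $t$ generate a $\sigma$-algebra $\FF_t$, with conditional expectation $E_t$. Put $d_t=E_{t+1}-E_t=\sum_{k(Q)=t}\Delta_Q$ and $d_{-1}=E_0$.

Now let $X=X_1\times\dots\times X_n$, with the product measure and a system $\DD_i$ in each factor. A \emph{rectangle} is a product $R=I_1\times\dots\times I_n$ of cubes, and $\Delta_R=\Delta_{I_1}\otimes\dots\otimes\Delta_{I_n}$. A subscript $S\subset\{1,\dots,n\}$ selects the variables in $S$. The empty product is a point of mass one. Let $M_i$ be the maximal operator over cubes in the $i$th variable, and $M_S$ the composition of the $M_i$, $i\in S$. By Doob's inequality these operators are bounded on $L^p$ for $p>1$. Consequently,
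\begin{equation}\label{half}
\Big|\bigcup\{R:|R\cap D|\ge\tfrac12|R|\}\Big|\lesssim|D|.
\end{equation}
Define
$$s(f)^2=\sum_R\|\Delta_Rf\|_2^2\frac{1_R}{|R|},\qquad
\sigma_S(f)(x)^2=\sum_{R_S\ni x_S}\frac1{|R_S|}\Big(M_{S^c}\big(\|\Delta_{R_S}f\|_{L^2(X_S)}\big)(x_{S^c})\Big)^2.$$
Both functions have $L^2$ norm $\lesssim\|f\|_2$. We write $s_S$ for the operation $s$ performed in the variables $S$ only, with $s_\emptyset(f)=|f|$.

For one factor and $2\le q<\infty$, Burkholder's inequality states that
$$\|g\|_q^q\le C_q\Big(\|s(g)\|_q^q+\sum_{t\ge-1}\|d_tg\|_q^q\Big);$$
see \cite{B}, and \cite{Pin} for Hilbert space values. For fixed $x_i$, the quantity $s_{\{i\}}(g)$ is the Hilbert norm of $(|Q|^{-1/2}\Delta_Qg)_{Q\ni x_i}$, which is linear in $g$. We may therefore iterate and obtain
\begin{equation}\label{burk}
\|g\|_q^q\lesssim\sum_S\ \sum_{t\in\{-1,0,1,\dots\}^S}\|s_{S^c}(d_t^Sg)\|_q^q,\qquad d^S_t=\bigotimes_{i\in S}d_{t_i}.
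\end{equation}

An \emph{atom} is an $L^2$ function $a=\sum_{R\in\RR}\Delta_Ra$, where $\RR$ is a finite family of rectangles. Its \emph{size} is
$$[a]=|\Omega|^{1/2}\|a\|_2,\qquad \Omega=\bigcup_{R\in\RR}R.$$
The $BMO$ norm of a function or linear functional $b$ is the least $C$ such that $|\langle b,a\rangle|\le C[a]$ for all atoms in its domain. For a function this says that $\sum_{R\in\RR}\|\Delta_Rb\|_2^2\le C^2|\Omega|$ for every $\RR$. The following decomposition is that of \cite{CF}.

\begin{lemma}\label{atomic}
A finite sum $u=\sum\Delta_Ru$ can be grouped into atoms $u_k$ with $\sum_k[u_k]\lesssim\|s(u)\|_1$.
\end{lemma}

\begin{proof}
Let $O_k=\{s(u)>2^k\}$. Let $u_k$ collect the nonzero terms with $|R\cap O_k|>\frac12|R|\ge|R\cap O_{k+1}|$, and let $\Omega_k$ be the union of these rectangles. Then $|\Omega_k|\lesssim|O_k|$ by \eqref{half}, and $\|u_k\|_2^2\le2\int_{\Omega_k\setminus O_{k+1}}s(u)^2\lesssim4^k|O_k|$. Hence $[u_k]\lesssim2^k|O_k|$.
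\end{proof}

\subsection{Singular integrals on product spaces}

Following \cite{J}, we define the operators by recursion on $n$. For $n=0$, each class below consists of the bounded operators on $H$, with the operator norm.

\begin{definition}
A bounded operator $T$ on $L^2(X;H)$ belongs to $\HH(X)$ if for each $i$ there is a kernel $K_i(x,y)$, $x\ne y\in X_i$, with values in $\HH(\prod_{j\ne i}X_j)$, having the following properties. If the $L^2$-valued map $y\mapsto f(y,\cdot)$ on $X_i$ is bounded and has bounded support, then
$$Tf(x,\cdot)=\int K_i(x,y)f(y,\cdot)\,dy$$
for almost every $x$ outside that support. Furthermore,
\begin{equation}\label{H}
\int_{d_i(x,y)>2d_i(y,y')}\|K_i(x,y)-K_i(x,y')\|_{\HH}\,dx\le C,
\end{equation}
and, in case $\mu_i$ is not doubling,
\begin{equation}\label{S}
\|K_i(x,y)\|_{\HH}\le\frac C{\lambda_i(y,d_i(x,y))}.
\end{equation}
The norm $\|T\|_\HH$ is the least such $C$ with $C\ge\|T\|_{L^2\to L^2}$.
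\end{definition}

Kernels, including iterated ones, are assumed strongly measurable with measurable norms, and $\|K_i\|$ is assumed integrable on bounded sets away from the diagonal. The conditions are only needed almost everywhere. The size condition \eqref{S} is the usual one of the non-homogeneous theory.

We shall use two subclasses. On products of Euclidean spaces with Lebesgue measure, $\HH_c$ consists of the $T\in\HH$ for which each $K_i(x,y)$ depends only on $x-y$ and lies in $\HH_c$. Next, let $\omega$ be bounded and nondecreasing, with $\int_0^1\omega(t)\,dt/t<\infty$. The Dini class $\HH_\omega$ and its norm are defined by the same recursion as $\HH$, but with \eqref{S} always imposed and \eqref{H} replaced by
\begin{equation}\label{Dini}
\|K_i(x,y)-K_i(x,y')\|_{\HH_\omega}\le C\,\omega\Big(\frac{d_i(y,y')}{d_i(x,y)}\Big)\frac1{\lambda_i(y,d_i(x,y))},\qquad d_i(x,y)>2d_i(y,y').
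\end{equation}
Summing over annuli shows that \eqref{Dini} implies \eqref{H} in the $\HH_\omega$ norm.

In each class one may \emph{absorb a variable}. That is, $T$ is also an operator of the same class on $\prod_{j\ne i}X_j$, with $H$ replaced by $L^2(X_i;H)$ and with no larger norm. This follows from the definition by induction on $n$.

\section{The $L^p$ theorem under H\"ormander's condition}

\begin{TheoremA}
Let $X_1,X_2$ be spaces as in Subsection 2.1, and let $T\in\HH(X_1\times X_2)$. Then $T^*$ maps $L^\infty$ to $BMO$, and
$$\|Tf\|_p\lesssim\|T\|_\HH\|f\|_p,\qquad1<p\le2.$$
If also $T^*\in\HH(X_1\times X_2)$, then $T$ is bounded on $L^p$ for $1<p<\infty$.
\end{TheoremA}

We shall prove that every atom satisfies
\begin{equation}\label{atom}
\|Ta\|_1\lesssim\|T\|\,[a].
\end{equation}
By duality this is the assertion about $BMO$. In proving \eqref{atom} we may assume, by approximation in $L^2$, that $a$ is bounded. Subsections 3.1 and 3.2 apply to any number of factors.

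\subsection{From atoms to $L^p$ boundedness}

\begin{prop}\label{red}
Fix one of the classes $\HH$, $\HH_c$, $\HH_\omega$. Suppose that \eqref{atom} holds in this class on $X$ and on all its subproducts, uniformly in $H$. Then $\|T\|_{L^p\to L^p}\lesssim\|T\|$ for $1<p\le2$ and all $T$ in the class.
\end{prop}

\begin{proof}
Let $\|T\|=1$. A \emph{jump} on $X_i$ is either $|X_i^0|^{-1}1_{X^0_i}$, or $|Q'|^{-1}1_{Q'}-|Q|^{-1}1_Q$ with $Q'$ a child of $Q$. We claim that for jumps $\phi_i$ and an atom $a$ on $X_{S^c}$,
\begin{equation}\label{mixed}
\Big\|T\Big(\bigotimes_{i\in S}\phi_i\otimes a\Big)\Big\|_1\lesssim[a].
\end{equation}
We use induction on the cardinality of $S$, the case $S=\emptyset$ being \eqref{atom}. Pick $i\in S$ and write the function as $\phi_i\otimes b$.

Suppose that $\psi$ is supported in a cube $P\in\DD_i$ and $\|\psi\|_2\lesssim|P|^{-1/2}$. Absorb the variable $x_i$, and apply the induction hypothesis with the $L^2(X_i;H)$-valued atom $\psi\otimes a$. Writing $x'$ for the other variables, we get
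\begin{equation}\label{near}
\int_{x_i\in P^*}|T(\psi\otimes b)|\le|P^*|^{1/2}\int\|T(\psi\otimes b)(\cdot,x')\|_{L^2(X_i)}\,dx'\lesssim[a].
\end{equation}
This handles the first kind of jump.

For the second kind, the region $x_i\notin Q^*$ is handled by $\int\phi_i=0$, \eqref{H}, and the induction hypothesis applied to $K_i(x,y)-K_i(x,y')$. If $\mu_i$ is doubling, \eqref{near} with $\psi=\phi_i$ handles $Q^*$. Otherwise we apply \eqref{near} to $|Q|^{-1}1_Q$ and to $|Q'|^{-1}1_{Q'}$. What remains is the latter function on the region $Q^*\setminus Q'^*$. There we use \eqref{S}, the induction hypothesis, and the estimate
$$\int_{Q^*\setminus Q'^*}\frac{dx}{\lambda_i(y,d_i(x,y))}\lesssim1+\sum_{k=k(Q)}^{k(Q')}\theta_k(y)\lesssim1,\qquad y\in Q',$$
which follows from Lemma \ref{cubes}(iii). This proves \eqref{mixed}.

Let $2<q<\infty$, let $h$ be bounded, and fix $S$. For $z=(t,x_S)$ put $h_z=(d_t^ST^*h)(x_S,\cdot)$. This function is either zero or the integral of $T^*h$ against a product of jumps. Give $z$ the product of counting measure and $\mu_S$. By \eqref{mixed} and orthogonality,
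\begin{equation}\label{ends}
\sup_z\|h_z\|_{BMO(X_{S^c})}\lesssim\|h\|_\infty,\qquad\int\|h_z\|_2^2\,dz\le\|h\|_2^2.
\end{equation}
Let $F(z,\cdot)$ be $s(h_z)$, truncated to finitely many $t$ and finitely many rectangles. Then $F$ is bounded and its support has finite measure. By \eqref{burk} and duality, it suffices to show that $\|F\|_q\lesssim\|h\|_q$.

Given $\alpha>0$, write $F^2=F_1^2+F_2^2$. For each $z$, the function $F_1$ collects the rectangles having more than half of their measure in $\{F(z,\cdot)>\alpha\}$. Split $h$ at height $\epsilon\alpha$ and use \eqref{ends} and \eqref{half}. This gives
$$\int F_1^2\lesssim\epsilon^2\alpha^2|\{F>\alpha\}|+\int_{|h|>\epsilon\alpha}|h|^2.$$
For $\psi\ge0$ we have $\int F_2^2\psi\le2\int_{F\le\alpha}F^2M_{S^c}\psi$. Hence $\int F_2^{2q}\lesssim\int_{F\le\alpha}F^{2q}$. For $L\ge1$ it follows that
$$|\{F>2L\alpha\}|\lesssim\epsilon^2|\{F>\alpha\}|+\alpha^{-2}\int_{|h|>\epsilon\alpha}|h|^2+(L\alpha)^{-2q}\int_{F\le\alpha}F^{2q}.$$
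Integration against $\alpha^{q-1}d\alpha$ yields
$$L^{-q}\|F\|_q^q\lesssim(\epsilon^2+L^{-2q})\|F\|_q^q+\epsilon^{2-q}\|h\|_q^q.$$
Choose $L$ large and then $\epsilon$ small to finish the proof.
\end{proof}

\subsection{Journ\'e-type enlargement of rectangles}

Fix an atom $a$ with family $\RR$ and union $\Omega=\Omega_0$. We enlarge its rectangles one side at a time, as in \cite{F,P}. Consider the finitely many rectangles obtained from members of $\RR$ by replacing some sides, possibly none, by ancestors. Let $\Omega_i$ be the union of those having more than half of their measure in $\Omega_{i-1}$. By \eqref{half}, $|\Omega_n|\lesssim|\Omega|$.

For $R=I_1\times\dots\times I_n\in\RR$ put $R^0=R$. For $i=1,\dots,n$, let $\wh I_i\supset I_i$ be the largest cube for which
$$R^i:=\wh I_1\times\dots\times\wh I_i\times I_{i+1}\times\dots\times I_n\subset\Omega_i.$$
Put $\Omega^*=\bigcup_{R\in\RR}\wh I_1^{\,*}\times\dots\times\wh I_n^{\,*}$. In one factor, passing to maximal cubes gives $|\bigcup Q^*|\lesssim|\bigcup Q|$. Applying this on slices in each variable, we get $|\Omega^*|\lesssim|\Omega|$. Therefore
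\begin{equation}\label{inside}
\int_{\Omega^*}|Ta|\lesssim\|T\|\,[a].
\end{equation}

Write $y=(y_i,y')$ and define the \emph{entrance time}
$$e_i(y)=\min\{k(I):\ y_i\in I\in\DD_i,\ I\times\{y'\}\subset\Omega_{i-1}\},$$
with $e_i=\infty$ outside $\Omega_{i-1}$. For fixed $y'$, the set $\{e_i\le t\}$ is $\FF_t$-measurable in $y_i$.

\begin{lemma}\label{entrance}
Write $R^{i-1}=I_i\times R'$ and fix $y_i\in I_i$. Then $k(\wh I_i)\le e_i(y_i,y')\le k(I_i)$ on at least half of $R'$.
\end{lemma}

\begin{proof}
The upper bound holds on all of $R'$. So does the lower bound if $\wh I_i$ is the root. Otherwise let $P$ be the parent of $\wh I_i$. Where the lower bound fails we have $P\times\{y'\}\subset\Omega_{i-1}$. If this happened on more than half of $R'$, then $P\times R'\subset\Omega_i$, contradicting the choice of $\wh I_i$.
\end{proof}

\subsection{A decomposition of martingales}

In this subsection we work on a single factor. Let $K$ be a kernel satisfying \eqref{H} with $C=1$ and taking values in a normed space $V$. Let $G^r$, $r\ge1$, be bounded, countably valued functions whose values are bounded linear maps from $V$ to a Banach space. Put
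$$\mathcal K\big((G^r)_r\big)(x)=\sum_r\int1_{\Gamma_r(y)}(x)\,G^r(y)\big[K(x,y)\big]\,dy.$$
Suppose that the $G^r$ are supported in one cube $Q$, have mean zero, and vanish for $r>k(Q)$. Then we may subtract $K(x,y')$ from $K(x,y)$ and average over $y'\in Q$. The annuli are disjoint and lie outside $Q^*$, so \eqref{sep} and \eqref{H} give
\begin{equation}\label{basic}
\big\|\mathcal K\big((G^r)_r\big)\big\|_1\le\int_Q\sup_r\|G^r(y)\|\,dy.
\end{equation}
The next lemma reduces a family of martingales to this situation. It takes the place of the covering lemma.

\begin{lemma}\label{mart}
Let $(m_t)_{t\ge0}$ be adapted, nonnegative and nondecreasing, with $m_\infty$ integrable. For $r\ge1$ let $(F^r_t)_{t\ge r}$ be a bounded, eventually constant martingale with values in a Banach space. Suppose that $F_r^r=0$ and
$$\|F_t^r\|\le m_t-m_{r-1}.$$
Then $F^r_\infty$ is a finite sum $\sum_{t\ge r}G^{r,t}$ of bounded functions such that $E_tG^{r,t}=0$ and
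$$\sum_t\int\sup_{r\le t}\|G^{r,t}\|\le C\int m_\infty,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $r$, write $F=F^r$, and put $u_t=m_t-m_{r-1}$ and $\delta_t=m_{t+1}-m_t$. We first remove the large jumps, as in Davis' decomposition \cite{D}. Let
$$b_t=(1-E_t)\big[(F_{t+1}-F_t)1_{\{\delta_t>u_t\}}\big],\qquad F'_t=F_t-\sum_{r\le j<t}b_j.$$
Since $\|F_{t+1}-F_t\|\le2u_t+\delta_t$, we have $\|b_t\|\le3\delta_t+3E_t\delta_t$ and $\|F'_{t+1}-F'_t\|\le6u_t$. Hence the martingale $F'$ satisfies
$$\|F'_t\|,\ \|F'_{t+1}\|\le v_t:=p_t-p_{r-1},\qquad\text{where}\quad p_t=10m_t+3\sum_{j<t}E_j\delta_j.$$
The process $p$ is adapted and independent of $r$, and $\int p_\infty\le13\int m_\infty$.

Put $c_t=0$ where $v_t=0$, and elsewhere
$$c_t=(v_t^2-v_{t-1}^2)\sum_{j\ge t}\frac{F'_{j+1}-F'_j}{v_j^2}.$$
The coefficient of $F'_{j+1}-F'_j$ is $\FF_j$-measurable and lies in $[0,1]$. Thus $c_t$ is bounded and $E_tc_t=0$. Since $v_{r-1}=0$, and since $F'_{j+1}=F'_j$ where $v_j=0$, we have $\sum_{t\ge r}c_t=F'_\infty$. Summation by parts gives
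$$\Big\|\sum_{j\ge t}\frac{F'_{j+1}-F'_j}{v_j^2}\Big\|\le\frac2{v_t}+\sum_{j\ge t}v_j\Big(\frac1{v_j^2}-\frac1{v_{j+1}^2}\Big)\le\frac2{v_t}+2\sum_{j\ge t}\Big(\frac1{v_j}-\frac1{v_{j+1}}\Big)\le\frac4{v_t}.$$
So $\|c_t\|\le8(p_t-p_{t-1})$. Take $G^{r,t}=b_t+c_t$. Its norm is at most $3\delta_t+3E_t\delta_t+8(p_t-p_{t-1})$, which does not depend on $r$. Sum over $t$ and integrate.
\end{proof}

Suppose that finitely many $F^r$ are nonzero. For each $t$, apply \eqref{basic} to $(G^{r,t})_{r\le t}$ on each of the cubes generating $\FF_t$. Under the hypotheses of Lemma \ref{mart} we obtain
\begin{equation}\label{sum}
\big\|\mathcal K\big((F^r_\infty)_r\big)\big\|_1\lesssim\int m_\infty.
\end{equation}

\subsection{The estimate on atoms}

For $n=0$, \eqref{atom} is trivial. For $n=1$, the atom has mean zero on each maximal cube $Q$ of $\RR$, so $\|Ta\|_1\le\|T\|\big(|\bigcup Q^*|^{1/2}\|a\|_2+\|a\|_1\big)\lesssim\|T\|[a]$. By Lemma \ref{atomic}, one-parameter operators therefore satisfy
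\begin{equation}\label{one}
\|Uu\|_1\lesssim\|U\|_\HH\|s(u)\|_1
\end{equation}
for finite sums $u=\sum\Delta_Qu$.

Now let $n=2$ and $\|T\|_\HH=1$. Write $R=I\times J$, with enlarged sides $\wh I$ and $\wh J$. Outside $\Omega^*$ we have $Ta=T_1+T_2$, where
$$T_1=\sum_{R\in\RR}1_{\{x_1\notin\wh I^*\}}T\Delta_Ra,\qquad T_2=\sum_{R\in\RR}1_{\{x_1\in\wh I^*\}}1_{\{x_2\notin\wh J^*\}}T\Delta_Ra.$$
By \eqref{inside}, it suffices to prove that $\|T_i\|_1\lesssim[a]$ for $i=1,2$.

We express each term through martingales whose values are linear maps from $\HH$ to $L^1$, both spaces being taken on the other factor. For $i=1$ and $i=2$, respectively, put
\begin{align}
F^r_t(y_1)[U]&=\sum_{R\in\RR:\ y_1\in I,\ k(\wh I)\ge r,\ k(I)<t}U\big[\Delta_Ra(y_1,\cdot)\big],\label{F1}\\
F^r_t(y_2)[U]&=\sum_{R\in\RR:\ y_2\in J,\ k(\wh J)\ge r,\ k(J)<t}1_{\wh I^*}\,U\big[\Delta_Ra(\cdot,y_2)\big].\label{F2}
\end{align}
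These are bounded, eventually constant martingales in $t$, and $F^r_r=0$. The kernel representation gives $T_i=\mathcal K((F^r_\infty)_r)$ with $K=K_i$.

Suppose that for some $w\ge0$, independent of $r$ and $t$, we know that
\begin{equation}\label{goal}
\|F^r_t(y_i)\|\lesssim\int1_{\{r\le e_i\le t\}}(y_i,y')\,w(y_i,y')\,dy'.
\end{equation}
The left side and the indicator are $\FF_t$-measurable in $y_i$. So we may replace $w$ by $E_tw$, the expectation being taken in $y_i$. Then \eqref{sum} applies with
$$m_t=C\int1_{\{e_i\le t\}}\max_{j\le t}E_jw\,dy',$$
and it gives
\begin{equation}\label{concl}
\|T_i\|_1\lesssim\int_{\Omega_{i-1}}M_iw.
\end{equation}
To verify \eqref{goal} we use the following observation. If $O\subset X_j$ is a union of cubes, each having at least half of its measure in $D$, then for $\psi\ge0$,
\begin{equation}\label{loc}
\int_O\psi\le2\int_DM_j\psi.
\end{equation}
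This is seen by summing over the maximal cubes.

\subsubsection{The term $T_1$}

Fix $y_1,r,t$, and let $O$ be the union of the sides $J$ occurring in \eqref{F1}. Among rectangles with $y_1\in I$, the cube $\wh I$ depends only on $J$. Hence $F^r_t(y_1)[U]=Uu$, where $\Delta_Ju=\Delta_JE_ta(y_1,\cdot)$ if $J$ occurs and $\Delta_Ju=0$ otherwise. Here $E_t$ acts in the first variable. It follows that $s(u)\le1_O\,\sigma_{\{2\}}(a)(y_1,\cdot)$.

By Lemma \ref{entrance}, each $J$ that occurs has at least half of its measure in $\{r\le e_1(y_1,\cdot)\le t\}$. So \eqref{one} and \eqref{loc} give \eqref{goal} with $w=M_2\sigma_{\{2\}}(a)$. By \eqref{concl} and the Cauchy--Schwarz inequality, $\|T_1\|_1\lesssim[a]$.

\subsubsection{Stopping cubes on a slice}

Fix $y_2$. We define \emph{stopping cubes} in $X_1$, beginning with the root. The successors of a stopping cube $P$ are the maximal cubes $I\subset P$ for which there is a cube $J\ni y_2$ with
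$$I\times J\in\RR,\qquad P\times J\not\subset\Omega_1.$$
The finitely many $J$ that arise here are nested. Let $J_0$ be the smallest. If $Z$ is the union of the successors, then $Z\times J_0\subset\Omega$ while $P\times J_0\not\subset\Omega_1$. Therefore $|Z|\le\frac12|P|$.

Let $N(y_1,y_2)$ be the number of stopping cubes other than the root that contain $y_1$. All these cubes lie in the slice of $\Omega$ at $y_2$. Thus $|\{N\ge j\}|\le2^{1-j}|\Omega|$ for $j\ge1$, and
\begin{equation}\label{N}
\|N\|_4\lesssim|\Omega|^{1/4}.
\end{equation}

\begin{lemma}\label{pierce}
Suppose that $I\times J\in\RR$, $y_2\in J$, and $\wh I$ is not the root. Then there is a stopping cube $P'$ with $I\subset P'\subset\wh I$.
\end{lemma}

\begin{proof}
Let $P$ be the smallest stopping cube containing the parent of $\wh I$. Then $P\times J\not\subset\Omega_1$, so $I$ lies in a successor $P'$ of $P$. By the minimality of $P$, the cube $P'$ does not contain the parent of $\wh I$. Hence $P'\subset\wh I$.
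\end{proof}

\subsubsection{The term $T_2$}

Consider the rectangles of $\RR$ containing a given point $y$. For these, $\wh I$ is the largest cube containing $y_1$ with $\wh I\times J\subset\Omega_1$, and $\wh J$ is the largest cube containing $y_2$ with $\wh I\times\wh J\subset\Omega_2$. So both depend only on $J$. As $J$ decreases, $\wh I$ increases and $\wh J$ decreases. Consequently:
\begin{itemize}
\item[$(*)$] Among the rectangles of $\RR$ containing $y$, any combination of the conditions $k(J)<t$, $k(\wh J)\ge r$ and $k(\wh I)\ge r'$ selects exactly those for which $k(J)$ lies in some interval.
\end{itemize}

Fix $y_2,r,t$ and $U$ with $\|U\|_\HH\le1$. Let $\RR'$ be the family of rectangles in \eqref{F2}, and let $O$ be the union of their enlarged sides $\wh I$. Put
$$u=\sum_{R\in\RR'}\Delta_Ra(\cdot,y_2),\qquad g^{r'}=\sum_{R\in\RR':\ k(\wh I)\ge r'}\Delta_Ra(\cdot,y_2).$$
If $K_U$ is the kernel of $U$, then
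\begin{equation}\label{split}
F^r_t(y_2)[U](x_1)=Uu(x_1)-\sum_{r'\ge1}\int1_{\Gamma_{r'}(y_1)}(x_1)K_U(x_1,y_1)g^{r'}(y_1)\,dy_1.
\end{equation}

By $(*)$, each $\Delta_Iu$ is a difference of two conditional expectations of $\Delta_Ia$ in the second variable. So $s(u)\le2\cdot1_O\,\sigma_{\{1\}}(a)(\cdot,y_2)$, and \eqref{one} bounds the first term of \eqref{split}.

Again by $(*)$, each value $g^{r'}(y_1)$ is a difference of two conditional expectations of $a$ in the second variable. So
$$\sup_{r'}|g^{r'}|\le2\cdot1_O\,M_2a(\cdot,y_2).$$
By Lemma \ref{pierce}, every $I$ occurring in $g^{r'}$, $r'\ge1$, lies in a stopping cube of level at least $r'$. Hence $g^{r'}=\sum_P1_Pg^{r'}$, where $P$ runs over the maximal stopping cubes of level at least $r'$, and each summand has mean zero. For a fixed stopping cube $P$, collect the summands belonging to $P$ for all $r'$ and apply \eqref{basic}. Summing over $P$, we find that the second term of \eqref{split} has $L^1$ norm at most $2\int_ON\,M_2a\,dy_1$. We have proved that
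$$\|F^r_t(y_2)\|\lesssim\int_O\big(\sigma_{\{1\}}(a)+N\,M_2a\big)\,dy_1.$$

By Lemma \ref{entrance}, each cube $\wh I$ making up $O$ has at least half of its measure in $\{r\le e_2(\cdot,y_2)\le t\}$. Thus \eqref{loc} gives \eqref{goal} with $w=M_1(\sigma_{\{1\}}(a)+N\,M_2a)$. By \eqref{concl}, the maximal inequalities on $L^2$ and $L^{4/3}$, and \eqref{N},
$$\|T_2\|_1\lesssim|\Omega_1|^{1/2}\|\sigma_{\{1\}}(a)\|_2+|\Omega_1|^{1/4}\|N\|_4\|M_2a\|_2\lesssim[a].$$
This proves \eqref{atom} for $n=2$. Proposition \ref{red} and duality complete the proof of Theorem A.\qed

\section{The $L^p$ theorem for $n$ factors}

\begin{TheoremB}
Let $n\ge1$. Suppose that either
\begin{itemize}
\item[\rm(a)] $T\in\HH_c(\R^{d_1}\times\dots\times\R^{d_n})$, or
\item[\rm(b)] $T\in\HH_\omega(X_1\times\dots\times X_n)$, where the $X_i$ are spaces as in Subsection 2.1.
\end{itemize}
Then $T^*$ maps $L^\infty$ to $BMO$, and $\|T\|_{L^p\to L^p}\lesssim\|T\|$ for $1<p\le2$.
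\end{TheoremB}

Let $\|T\|=1$. By Proposition \ref{red} it suffices to prove \eqref{atom}, and we do so by induction on $n$. We keep the notation of Subsection 3.2. By inclusion--exclusion, outside $\Omega^*$ the function $Ta$ is a signed sum of the functions
$$T_S=\sum_{R\in\RR}\ \prod_{i\in S}1_{\{x_i\notin\wh I_i^{\,*}\}}\,T\Delta_Ra,\qquad S\ne\emptyset.$$
Fix $S=\{i_1>\dots>i_m\}$. We must show that $\|T_S\|_1\lesssim[a]$.

\subsection{Estimates for the iterated kernel}

Form the difference $K_{i_1}(x_{i_1},y_{i_1})-K_{i_1}(x_{i_1},y'_{i_1})$. Take the kernel of this operator in the variable $i_2$, form its difference, and continue through $S$. The result is an operator $D(x_S,y_S,y_S')$ of the same class on $X_{S^c}$. For $1\le r_l\le t_l$ put
$$b_m(r_1,t_1,\dots,r_m,t_m)=\operatorname*{ess\,sup}_{y_S,\,y'_S}\int_{\prod_l\Gamma_{r_l}(y_{i_l})}\|D(x_S,y_S,y_S')\|\,dx_S,$$
where $y_{i_l}$ and $y'_{i_l}$ are required to lie in the same cell of level $t_l$. Define successively
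$$b_{l-1}(r_1,t_1,\dots,r_{l-1},t_{l-1})=\sup_{t_l}\sum_{r_l\le t_l}b_l(r_1,t_1,\dots,r_l,t_l).$$
Each $b_l$ is nonincreasing in each of its arguments $t_j$.

\begin{lemma}\label{profile}
In both cases of Theorem B, $b_0\lesssim1$.
\end{lemma}

\begin{proof}
In case (b), \eqref{Dini} and \eqref{sep} give $b_m\lesssim\prod_l\omega(CA^{r_l-t_l})$, and the Dini condition applies.

In case (a), consider first one variable, with kernel $k(x-y)$, and put $\rho_j=100\ell_j$. The points $u=x-y$ and $h=y'-y$ satisfy $89\rho_r\le|u|\le111A\rho_r$ and $|h|\le22\rho_t$. Average the identity
$$k(u)-k(u-h)=[k(u)-k(u-h')]-[k(u-h)-k(u-h')]$$
over $|h'-h/2|\le11\rho_t$. This bounds the supremum over $h$ by a constant times the average over $|h|\le22\rho_t$, provided the annulus is widened to $67\rho_r\le|u|\le133A\rho_r$.

Do this in every variable of $S$. Then $b_m$ is bounded by an iterated average and integral of $\|D\|$. The widened annuli have bounded overlap, and for $r\le t$ they lie in $\{|u|>2|h|\}$. So we may sum over $r_m\le t_m$ under the remaining integrals and apply \eqref{H}, uniformly in $t_m$. Repeating this for $r_{m-1},\dots,r_1$ proves the lemma.
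\end{proof}

\subsection{Summation over blocks of scales}

We define \emph{chains} $c=((r_1,W_1),\dots,(r_l,W_l))$ recursively, starting with the empty chain. Each $W_j$ is an interval of integers. We write $t_j=\min W_j$ and $b(c)=b_l(r_1,t_1,\dots,r_l,t_l)$.

Let $c$ have length $l-1$ and let $r_l\ge1$. Divide $\{t\ge r_l\}$ into the intervals on which $b_l(r_1,t_1,\dots,r_l,t)$ lies in a fixed range $(2^{j-1},2^j]$, together with the interval on which it vanishes. Each such interval $W_l$ defines an extension $c'$ of $c$. Summing a geometric series for each $r_l$, we get, for every integer $u$,
\begin{equation}\label{overlap}
\sum_{c':\ r_l\le u\le\sup W_l}b(c')\le4\sum_{r_l\le u}b_l(r_1,t_1,\dots,r_l,u)\le4b(c).
\end{equation}

For a chain $c$ of length $l$, let $\RR(c)$ consist of the $R\in\RR$ with $k(I_{i_j})\in W_j$ and $k(\wh I_{i_j})\ge r_j$ for all $j\le l$. Put
$$a_c=\sum_{R\in\RR(c)}\Delta_Ra,\qquad U(c)=\bigcup_{R\in\RR(c)}R^{\,i_l-1},\qquad U(\emptyset)=\Omega_n.$$
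We claim that, with $c'$ running over the extensions of $c$,
\begin{equation}\label{two}
\sum_{c'}b(c')\|a_{c'}\|_2^2\le4b(c)\|a_c\|_2^2,\qquad\sum_{c'}b(c')|U(c')|\lesssim b(c)|U(c)|.
\end{equation}
Let $l$ be the length of $c'$. The first inequality follows from orthogonality and \eqref{overlap} with $u=k(I_{i_l})$. For the second, note that $R^{\,i_l-1}\subset U(c)$ for $R\in\RR(c')$, because the indices $i_j$ decrease. By Lemma \ref{entrance} and \eqref{half},
$$|U(c')|\lesssim|U(c)\cap\{r_l\le e_{i_l}\le\sup W_l\}|.$$
Now apply \eqref{overlap} with $u=e_{i_l}(y)$ and integrate over $y\in U(c)$. This proves \eqref{two}.

Split the complement of each $\wh I_i^{\,*}$, $i\in S$, into annuli. Given $R$ and indices $1\le r_l\le k(\wh I_{i_l})$, there is exactly one chain $c$ of length $m$ with these indices and with $R\in\RR(c)$. The cancellation of $\Delta_Ra$ in the variables of $S$ therefore gives
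$$T_S(x_S,\cdot)=\sum_c\int\operatorname*{Av}_{y_S'}\ \prod_l1_{\Gamma_{r_l}(y_{i_l})}(x_{i_l})\,D(x_S,y_S,y'_S)\big[a_c(y_S,\cdot)\big]\,dy_S.$$
Here $c$ runs over the chains of length $m$, and $y'_{i_l}$ is averaged over $P_{t_l}(y_{i_l})$.

For fixed $y_S$, the function $a_c(y_S,\cdot)$ is an atom on $X_{S^c}$ whose rectangles lie in the slice of $U(c)$ at $y_S$. We apply the induction hypothesis to $D$, then the Cauchy--Schwarz inequality, and finally \eqref{two} $m$ times:
$$\|T_S\|_1\lesssim\sum_cb(c)|U(c)|^{1/2}\|a_c\|_2\lesssim b_0|\Omega_n|^{1/2}\|a\|_2.$$
By Lemma \ref{profile} this is $\lesssim[a]$, and Theorem B is proved.\qed

\section{$T1$ theorem on products of non-homogeneous spaces}

\subsection{Singular integral forms}

In this section functions are scalar. Fix $0<\delta\le1$. Let $CZ$ be the class $\HH_\omega$ with $\omega(t)=\min(t,1)^\delta$, with the additional requirement, at every step of the recursion, that \eqref{Dini} also hold with the two arguments of $K_i$ exchanged. This is Journ\'e's class, and it is closed under transposition.

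Fix a system $\DD_i$ in each factor. Let $\TT_i$ be the linear span of the indicators of its cubes, and let $\TT=\bigotimes\TT_i$. This space is dense in $L^p$ of the product of the roots for $p<\infty$. It is preserved by $E_t$ and $\Delta_Q$ in each variable.

\begin{definition}
A bilinear form $B$ on $\TT$ is a \emph{singular integral form} if the following hold for each $i$.
\begin{itemize}
\item[(1)] In either argument, $B$ is countably additive when a cube of $\DD_i$ is split into its children.
\item[(2)] There is a $CZ$-valued kernel $K_i$, satisfying the size and smoothness conditions just described, such that
$$B(f,g)=\iint\langle K_i(x,y)f(y,\cdot),g(x,\cdot)\rangle\,dy\,dx$$
whenever $f$ and $g$ are carried by disjoint sets in the $i$th variable.
\end{itemize}
The form has the \emph{weak boundedness property} if $B(1_Q\otimes\cdot\,,1_Q\otimes\cdot)$ has norm at most $C|Q|$ on $L^2\times L^2$, for all $i$ and all $Q\in\DD_i$.
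\end{definition}

The integral in (2) converges absolutely by \eqref{boundary} below. Approximation shows that operators in $CZ$ define singular integral forms, and that an $L^2$ bounded singular integral form comes from an operator in $CZ$ on the product of the roots.

The \emph{partial transpose} $B^S$ is obtained by exchanging the $i$th factors of the two arguments for all $i\in S$. Thus $B^S(1,\cdot)$ represents $T1$, $T^*1$, or a partial adjoint applied to $1$. When $n\le2$, the partial transposes of a singular integral form are automatically singular integral forms.

\begin{TheoremC}
Let $X_1,\dots,X_n$ be spaces as in Subsection 2.1, and suppose that all the $B^S$ are singular integral forms. The following are equivalent.
\begin{itemize}
\item[\rm(a)] Every $B^S$ is bounded on $L^2\times L^2$.
\item[\rm(b)] Every $B^S$ is bounded on $L^p\times L^{p'}$ for all $1<p<\infty$.
\item[\rm(c)] Every $B^S$ has the weak boundedness property and satisfies $B^S(1,\cdot)\in BMO$.
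\end{itemize}
The bounds do not depend on the choice of the roots.
\end{TheoremC}

Since the roots may contain any given balls, testing conditions that are uniform in the roots give boundedness on the whole space.

\subsection{Necessary conditions and $L^p$ boundedness}

Assume (a). The weak boundedness property is immediate. Apply Theorem B(b) to the operator given by $B^S$ and to its transpose. This gives both $B^S(1,\cdot)\in BMO$ and (b). Clearly (b) implies (a).

\subsection{Sufficient conditions}

It remains to deduce (a) from (c). We remove the paraproducts one variable at a time, an idea that goes back to \cite{J}. Put
$$\Lambda_iB(f,g)=\sum_{Q\in\DD_i}\Big(B(\Delta_Qf,\langle g\rangle_Q)+B(\langle f\rangle_Q,\Delta_Qg)\Big).$$
The averages are taken in $x_i$ and regarded as functions constant in $x_i$. The sum is finite, and the $\Lambda_i$ commute.

\begin{lemma}\label{onepar}
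Fix $i$. Suppose that in this variable $B$ satisfies (1), (2) and the weak boundedness property, with the kernel estimates required only in the $L^2$ operator norm. Then $B-\Lambda_iB$ is bounded on $L^2\times L^2$, with norm controlled by the constants in these hypotheses.
\end{lemma}

\begin{proof}
We drop the index $i$, and write $|\cdot|$ for the $L^2$ norm in the other variables. Let
$$w_t(x,y)=\frac{\min(1,\ell_t/d(x,y))^\delta}{\lambda(y,d(x,y))}\approx w_t(y,x).$$
We first show that, for some $\eta<1$, every child $P$ of a cube of level $u$ satisfies
\begin{equation}\label{boundary}
\int_P\int_{P^c}w_t(x,y)\,dx\,dy\lesssim\eta^{t-u}|P|,\qquad t\ge u.
\end{equation}
Splitting into the shells $\ell_{k+1}\le d(x,y)<\ell_k$ bounds the left side by a constant times
$$\sum_{k\ge-1}A^{-\delta(t-k)_+}\gamma_k,\qquad\gamma_k=\int_{\{y\in P:\ d(y,P^c)<\ell_k\}}\theta_k(y)\,dy.$$
Let $v=k(P)$. For $k\le v$, Lemma \ref{cubes}(iii) gives $\gamma_k\lesssim2^{-(k-u)_+}|P|$. For $k>v$, parts (iii) and (iv) and the bound $\theta_k\le C^{k-v}\theta_v$ give
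$$\gamma_k\lesssim\min(2^{v-k},C^{k-v}2^{u-v})|P|\le2^{-\epsilon(k-u)}|P|$$
for a small $\epsilon>0$. Summing over $k$ proves \eqref{boundary}.

The function $d_ug$ is constant on each child of a cube of level $u$, and it vanishes elsewhere. So \eqref{boundary} and Minkowski's inequality give
\begin{equation}\label{energy}
\Big(\iint w_t(x,y)|E_tg(x)-E_tg(y)|^2\,dx\,dy\Big)^{1/2}\lesssim\sum_{0\le u<t}\eta^{(t-u)/2}\|d_ug\|_2.
\end{equation}
Let $Q$ be a cube of level $t$, and let $h\in\TT$ vanish on $Q$. Use the size of the kernel on $Q^*$, and its smoothness together with $\int\Delta_Qf=0$ outside $Q^*$. This gives
\begin{equation}\label{off}
|B(\Delta_Qf,h)|\lesssim\int_Q\int_{Q^c}w_t(x,y)|\Delta_Qf(y)||h(x)|\,dx\,dy.
\end{equation}

As in \cite{BCR}, we expand
$$B(f,g)=B(E_0f,E_0g)+\sum_{t\ge0}\Big(B(d_tf,E_tg)+B(E_tf,d_tg)+B(d_tf,d_tg)\Big).$$
Weak boundedness controls the first term.

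For $B(d_tf,d_tg)$, apply \eqref{off} with $h=1_{Q^c}d_tg$, and split $B(\Delta_Qf,\Delta_Qg)$ according to the children of $Q$. Let $P,P'$ run over the children of the cubes of level $t$, and let $f_P,g_P$ be the values of $d_tf,d_tg$ on $P$. By weak boundedness, the Cauchy--Schwarz inequality and \eqref{boundary},
$$|B(d_tf,d_tg)|\lesssim\sum_P|f_P||g_P||P|+\sum_{P\ne P'}|f_P||g_{P'}|\int_P\int_{P'}w_t\lesssim\|d_tf\|_2\|d_tg\|_2.$$

After the corresponding part of $\Lambda B$ is subtracted, $B(d_tf,E_tg)$ becomes
$$\sum_{k(Q)=t}B(\Delta_Qf,E_tg-\langle g\rangle_Q).$$
Since $\langle g\rangle_Q=E_tg(y)$ for $y\in Q$, the estimates \eqref{off}, \eqref{boundary} and \eqref{energy} bound this by
$$C\|d_tf\|_2\sum_{u<t}\eta^{(t-u)/2}\|d_ug\|_2.$$
The sum over $t$ is $\lesssim\|f\|_2\|g\|_2$. The terms $B(E_tf,d_tg)$ are symmetric.
\end{proof}

Write $\Lambda_S=\prod_{i\in S}\Lambda_i$. We claim that if a singular integral form $B$ has the weak boundedness property, then every $B-\Lambda_SB$ is bounded, with norm controlled by the kernel and weak boundedness constants. For $n=1$ this is Lemma \ref{onepar}.

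Assume the claim for $n-1$ factors. There it implies that $\|\Lambda_SU\|_{L^2\to L^2}\lesssim\|U\|_{CZ}$. Let $i\notin S$. In the $i$th variable $\Lambda_SB$ has the kernel $\Lambda_SK_i$, which therefore satisfies the estimates of Lemma \ref{onepar}. Next consider $B(1_Q\otimes\cdot\,,1_Q\otimes\cdot)$ for $Q\in\DD_i$. Its kernels are the $K_j$, $j\ne i$, paired with $1_Q$ on both sides. Absorbing $x_i$ shows that this form has $CZ$ norm $\lesssim|Q|$. Hence $\Lambda_SB$ is weakly bounded in the $i$th variable. By Lemma \ref{onepar}, $\Lambda_SB-\Lambda_i\Lambda_SB$ is bounded, and the claim follows by telescoping.

It remains to bound $\Lambda_1\cdots\Lambda_nB$. Expanding the product, we find
$$\Lambda_1\cdots\Lambda_nB(f,g)=\sum_SB^S(1,u_S),\qquad u_S=\sum_R\langle\Delta_{R_S}f\rangle_{R_{S^c}}\otimes\langle\Delta_{R_{S^c}}g\rangle_{R_S}.$$
The term of $u_S$ indexed by $R$ equals $\Delta_Ru_S$. Consequently $s(u_S)\le\sigma_S(f)\,\sigma_{S^c}(g)$. By Lemma \ref{atomic} and (c),
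$$|B^S(1,u_S)|\lesssim\|s(u_S)\|_1\lesssim\|f\|_2\|g\|_2.$$
Thus $B$ is bounded on $L^2\times L^2$. The same argument applies to each partial transpose, and Theorem C is proved.\qed

\end{document}
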